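# The van Est theorem for higher Lie groupoids in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The van Est theorems of Angulo–Cueca for strict Lie 2-groups and of Cabrera–del Hoyo for higher Lie groupoids hold in a range of degrees set by a connectivity hypothesis. We remove both the hypothesis and the degree restriction. For every higher Lie groupoid, each column of the Bott–Shulman–Stasheff complex computes the equivariant hypercohomology of the corresponding column of the Weil algebra, and the van Est map is restriction to the units. We deduce a larger isomorphism range for forms, the obstruction to integrability in the first degree beyond it, and a converse. For strict Lie 2-groups with finitely many components, we compute all degrees by an explicit complex of finite type.

## 1. Introduction

Manifolds are finite-dimensional, Hausdorff and second countable. Coefficients are real. A *higher Lie groupoid* is a simplicial manifold $X$ whose horn maps are surjective submersions. We write $M=X_0$ and embed $M$ in each $X_p$ by degeneracies. If $M$ is a point, $X$ is a *Lie ∞-group*. An example is $X=\overline WG$ for a strict Lie 2-group $G_\bullet$.

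Let $A$ be the higher Lie algebroid of $X$, and let $W^{q,r}(A)$ be its Weil algebra, with $r$ the form degree. We study the van Est map
$$\mathrm{ve}:H^i(\Omega^r(X_\bullet))\longrightarrow H^i(W^{\bullet,r}(A)).$$
We use its intrinsic definition from [CH], recalled in §2, rather than the permutation formula of [AC].

### Known results

* For a Lie groupoid with homologically $n$-connected source fibres, ve is bijective for $i\le n$ and injective for $i=n+1$ (Crainic [Cr]; Arias Abad–Crainic [AAC] for forms). Crainic also describes the image in degree $n+1$ by periods.
* Angulo and Cueca [AC] construct a van Est map for the strict Lie 2-group of a crossed module $H\to G$. They obtain the same range when $G$ is $n$-connected and $H$ is $(n-1)$-connected.
* Cabrera and del Hoyo [CH] construct ve for all simplicial manifolds. For higher Lie groupoids, their Theorem 4.3.4 gives bijectivity on cochains for $i\le n$, under an $n$-connectivity condition on the fibres of the face maps. Nuiten [Nu] has a version for derived stacks, also in a range set by connectivity.
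* Results in all degrees are known for ordinary Lie groups. Van Est's classical one uses a maximal compact subgroup [vE, HM], and [Cr, La] extend it to Lie groupoids under properness assumptions. Recently Nariman [Na, Theorem 2.5] identified the continuous cochains of a Lie group $G$, possibly infinite-dimensional, with the derived sections of an ∞-local system on $BG$ with fibre $CE(\mathfrak g)$.

### New results

Let $\mathcal H^q_r$ be the sheaf on $M$ associated with $U\mapsto H^q(W^{\bullet,r}(A|_U))$. Let $\Omega^r_\flat$ be the complex of forms vanishing to infinite order along $M$. By §2 there is an exact sequence
$$\cdots\to H^i(\Omega^r_\flat)\to H^i(\Omega^r(X_\bullet))\xrightarrow{\mathrm{ve}}H^i(W^{\bullet,r}(A))\to H^{i+1}(\Omega^r_\flat)\to\cdots.\tag{1}$$
Cartesian (that is, equivariant) sheaves on $X$ and their cohomology are recalled in §4.

**Theorem A.** *Let $X$ be any higher Lie groupoid and let $r\ge0$. There is a natural complex of sheaves $\mathcal K$ on $X$ whose cohomology sheaves are cartesian and restrict to $\mathcal H^q_r$ on $M$. There are natural isomorphisms*
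$$H^*(\Omega^r(X_\bullet))\cong H^*(X;\mathcal K),\qquad H^*(W^{\bullet,r}(A))\cong H^*(M;\mathcal K|_M),$$
*under which* ve *is restriction to $M$. There are first-quadrant spectral sequences*
$$E_2^{p,q}=H^p(X;\mathcal H^q_r)\Rightarrow H^{p+q}(\Omega^r(X_\bullet)),\qquad E_2^{p,q}=H^p(X,M;\mathcal H^q_r)\Rightarrow H^{p+q}(\Omega^r_\flat).\tag{2}$$

For a Lie group and $r=0$, this is the finite-dimensional case of Nariman's theorem in sheaf language. Our proof is different.

The *source fibre* at $x\in M$ is the simplicial manifold
$$(\Sigma_x)_q=\{y\in X_{q+1}:d_0y=x\},$$
with faces $d_{i+1}$ and degeneracies $s_{i+1}$. It is *homologically $n$-connected* if the reduced homology of its realization vanishes in degrees $\le n$. For $n=-1$ this is automatic.

**Theorem B.** *Suppose every $\Sigma_x$ is homologically $n$-connected, where $n\ge-1$.*

1. *Suppose $m\ge0$ and $\mathcal H^q_r=0$ for $q<m$. Then* ve *is bijective for $i\le n+m$, and there is an exact sequence*
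$$0\to H^{n+m+1}(\Omega^r(X_\bullet))\xrightarrow{\mathrm{ve}}H^{n+m+1}(W^{\bullet,r}(A))\to\prod_{x\in M}\operatorname{Hom}\big(\widetilde H_{n+1}(\Sigma_x),(\mathcal H^m_r)_x\big).$$
2. *If the anchor $A_1\to TM$ has corank at most $c$ everywhere, one may take $m=\max(0,r-c)$.*
3. *For this value of $m$, the map $H^{r+k}(\operatorname{Tot}\Omega^{\ge r}(X_\bullet))\to H^{r+k}(\operatorname{Tot}W^{\bullet,\ge r}(A))$ on classes of $k$-shifted closed $r$-forms is bijective for $k\le n+m$ and injective for $k=n+m+1$.*

For $X=\overline WG$ we have $c=0$ and $\Sigma=G_\bullet$. For a crossed module there is a homotopy fibration $H\to G\to|G_\bullet|$, so the hypotheses of [AC] imply ours, and the range grows from $n$ to $n+r$. Part 3 shows that, on any Lie ∞-group with connected $\Sigma$, every infinitesimal 2-shifted closed 2-form integrates, uniquely in cohomology.

**Corollary C.** *Let $X$ be a Lie ∞-group with realization $BX$. There is a spectral sequence with local coefficients*
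$$H^p\big(BX;H^q(W^{\bullet,r}(A))\big)\Rightarrow H^{p+q}(\Omega^r(X_\bullet)).$$

1. *If every $X_p$ has finite Betti numbers, then every $H^i(\Omega^r(X_\bullet))$ is finite-dimensional.*
2. *Suppose $\Sigma$ is connected. Let $b$ and $m$ be the least degrees, possibly $\infty$, with $\widetilde H^b(BX)\ne0$ and $H^m(W^{\bullet,r}(A))\neq0$. Then* ve *is bijective for $i\le N$ and injective for $i=N+1$ if and only if $N\le b+m-2$.*
3. *The range $n+r$ in Theorem B is optimal for all $n,r\ge0$.*

Finally we return to the setting of [AC]. Let $\partial:H\to G$ be a crossed module of Lie groups with finitely many components. Choose a maximal compact subgroup $K\subset G$, and a maximal compact subgroup of $H\rtimes G$ containing $K$. The source and target send the latter to compact groups containing $K$, hence onto $K$. It therefore has the form $L\rtimes K$ with $\partial L\subset K$.

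Let $\mathbf g=(\mathfrak h\to\mathfrak g)$ and $\mathbf k=(\mathfrak l\to\mathfrak k)$ be the associated dg Lie algebras, in homological degrees $1$ and $0$. Using graded powers, form the Chevalley–Eilenberg complex
$$C(\mathbf g;S^r)=\bigoplus_j(\Lambda^j\mathbf g\otimes S^r\mathbf g)^*,$$
graded by $j$ plus the internal degree. Shifted by $r$, it is the $r$-th column of the Weil algebra of $\mathbf g$. Its *basic subcomplex* is
$$C_{\rm bas}(\mathbf g;S^r)=\bigoplus_j\big((\Lambda^j(\mathbf g/\mathbf k)\otimes S^r\mathbf g)^*\big)^{K,\mathfrak l}.$$
The superscript means invariant under $K$ and annihilated by the adjoint action of the degree-one part $\mathfrak l$.

**Theorem D.** *For $X=\overline WG$ as above and all $i,r\ge0$,*
$$H^i(\Omega^r(X_\bullet))\cong H^{i-r}\big(C_{\rm bas}(\mathbf g;S^r)\big).$$
*Under this isomorphism and an isomorphism $H^i(W^{\bullet,r}(A))\cong H^{i-r}(C(\mathbf g;S^r))$, the map* ve *is induced by the inclusion of the basic subcomplex.*

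We pass freely between normalized and unnormalized complexes. We use two standard forms of the Eilenberg–Zilber theorem [DP]. First, the diagonal and the total complex of a bicosimplicial vector space are naturally quasi-isomorphic. Second, the shuffle map is a symmetric monoidal quasi-isomorphism. Hence, over $\mathbb R$, the homology of a tensor, symmetric or exterior power of a simplicial vector space is the corresponding graded power of its homology.

## 2. Formal cochains

Let $Y$ be a simplicial manifold. A *simplicial vector bundle* $E\to Y$ consists of vector bundles $E_q\to Y_q$ with fibrewise linear structure maps. Put $C^q(Y;E)=\Gamma(Y_q;E_q^*)$. For example, $C(Y;\Lambda^rTY)=\Omega^r(Y_\bullet)$.

Let $I$ be the ideal of $Y_0$ in $Y_\bullet$, and define
$$\widehat C(Y;E)=\varprojlim_k C(Y;E)/I^kC(Y;E).$$
The Taylor map $\tau:C\to\widehat C$ is surjective by Borel's lemma. Call its kernel $C_\flat$. If $\nu_\bullet$ is the normal bundle of $Y_0$ in $Y_\bullet$, then
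$$\operatorname{gr}^k\widehat C(Y;E)=\Gamma\big(Y_0;(S^k\nu_\bullet\otimes E_\bullet|_{Y_0})^*\big),\tag{3}$$
with a $C^\infty(Y_0)$-linear differential.

By successive approximation, a complete filtered complex is exact in any degree where its associated graded is exact. Applying this to cones, a filtered map of complete complexes is a quasi-isomorphism if its associated graded is.

**Lemma 1.**

(a) *If the simplicial vector space $E_\bullet|_x$ has no homology below degree $m$ for every $x\in Y_0$, then $\widehat C(Y;E)$ is exact below degree $m$.*

(b) *Let $(Y,E)\to(Y',E')$ be a morphism with $Y_0\to Y'_0$ a diffeomorphism. Suppose it induces quasi-isomorphisms on $T_xY_\bullet$ and on $E_\bullet|_x$ for every $x\in Y_0$. Then it induces a quasi-isomorphism on $\widehat C$.*

*Proof.* Suppose a bounded-below cochain complex of vector bundles is pointwise exact below some degree. By induction from the bottom, its differentials in that range have locally constant rank. It therefore splits in that range, and its complex of sections is exact there.

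For (a), apply this and Eilenberg–Zilber to (3). For (b), note that $\nu_\bullet|_x$ is the quotient of $T_xY_\bullet$ by the constant simplicial space $T_xY_0$. So the map on $\nu_\bullet|_x$ is a quasi-isomorphism, and the same argument applies to the cone of the map on (3). ∎

We use the following results of [CH], from the Differentiation and Abstract Differentiation theorems there. Let $D$ denote denormalization, which takes dg algebras to cosimplicial algebras by the shuffle product.

* The algebra $CE(A)$ is a free graded-commutative algebra over $C^\infty(M)$ with indecomposables $\Gamma(A^*)$, where $A$ is the normalization of $\nu_\bullet$.
* The map ve is the normalization of a surjective morphism of cosimplicial algebras $u:C^\infty(X_\bullet)\to D(CE(A))$, equal to the identity in degree $0$.

The Weil algebra $W(A)$ is the de Rham algebra of $CE(A)$. On forms, ve is the normalization of the multiplicative extension $u:\Omega(X_\bullet)\to D(W(A))$ that commutes with the de Rham differential $d$.

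Let $CE^+$ be the ideal of elements of positive degree. In each cosimplicial degree $D(CE^+)$ is nilpotent, and modulo this ideal $u$ is restriction to $M$. By Taylor's formula, $u$ is given by differential operators along $M$. In particular it factors through $\tau$ and restricts to open subsets of $M$.

The next proof is a filtration argument familiar from deformation theory; compare [Pr].

**Lemma 2.** *The map $\widehat C(X;\Lambda^rTX)\to D(W^{\bullet,r}(A))$ is a quasi-isomorphism over every open subset of $M$.*

*Proof.* Filter $W(A)$ by powers of the dg ideal $CE^+$. This filtration is finite in each degree, and $u$ is filtered. Write $W^{\bullet,1}/CE^+W^{\bullet,1}=\Gamma(\mathfrak t^*)$. The associated graded of $u$ is a bundle map
$$S^k\nu_\bullet^*\otimes\Lambda^rT^*X_\bullet|_M\longrightarrow D(S^kA^*\otimes\Lambda^r\mathfrak t^*).\tag{4}$$

For $(k,r)=(1,0)$, this is a surjection between bundles of equal rank, so it is an isomorphism.

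For $(k,r)=(0,1)$, the two sides are extensions of the constant object $T^*M$ by $\nu_\bullet^*$ and $D(A^*)$ respectively, each embedded by $d$. Since $u$ commutes with $d$, the map is again an isomorphism.

Since $u$ is multiplicative, in general (4) is the dual shuffle map on symmetric and exterior powers. It is a quasi-isomorphism by Eilenberg–Zilber. ∎

Thus ve is identified with $\tau$ in cohomology, which proves (1).

For a manifold $O$, let $\operatorname{Pair}(O)_q=O^{q+1}$.

**Lemma 3.** *If $Y_0$ and $O$ are open balls, the pullback $\widehat C(Y;E)\to\widehat C(Y\times\operatorname{Pair}(O);\mathrm{pr}_1^*E)$ is a quasi-isomorphism.*

*Proof.* The target is the diagonal of the bicosimplicial space of jets on $Y_a\times O^{b+1}$ along $Y_0\times O$. It suffices to show that, for fixed $a$, the complex in $b$ resolves $\widehat C^a(Y;E)$.

Choose a tubular neighbourhood $Y_0\times\mathbb R^d$ of $Y_0$ in $Y_a$, and trivialize $E_a$ on it. Taylor expansion in $\mathbb R^d$ identifies the augmented complex with a product of copies of
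$$C^\infty(Y_0)\to\widehat C(Y_0\times\operatorname{Pair}(O)).$$
By Lemma 2 for the Lie groupoid $Y_0\times\operatorname{Pair}(O)$, the right side computes de Rham cohomology along $O$ with parameters in $Y_0$. The Poincaré lemma finishes the proof. ∎

## 3. Lexicographic products

Regard $X$ as a contravariant functor on nonempty finite totally ordered sets. Let $[p;q]$ be $[p]\times[q]$ with the lexicographic order, and put
$$Y_{p,q}=X([p;q])\cong X_{(p+1)(q+1)-1}.$$
This is functorial for injective monotone maps in $[p]$ and for all monotone maps in $[q]$. We have $Y_{p,0}=X_p$ and $Y_{0,q}=X_q$.

The projection $[p;q]\to[p]$ gives a closed embedding $e:X_p\to Y_{p,q}$. Restriction to $[p]\times\{0\}$ gives a retraction $\rho:Y_{p,q}\to X_p$. Write $v_i:X_p\to M$ for the $i$-th vertex.

An inclusion of simplicial sets is an *expansion* if it is obtained by finitely many horn fillings. The inclusion of a face in a simplex is an expansion. Consequently, face and vertex maps of a higher Lie groupoid are surjective submersions.

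Fix $i\in[p]$. In the simplex $\Delta^{[p;q]}$, let $B$ be the face $\{i\}\times[q]$. Let $P$ be the union of $B$ and the faces $[p]\times([q]\setminus\{k\})$ for $k\in[q]$.

**Lemma 4.** *The inclusions $B\subset P$ and $P\subset\Delta^{[p;q]}$ are expansions.*

*Proof.* For a subset $\alpha\not\subset B$, let $\kappa(\alpha)$ be the least $k$ such that $\alpha$ contains some $(j,k)$ with $j\ne i$. Adding or removing $(i,\kappa(\alpha))$ changes neither $\kappa$ nor the image of $\alpha$ in $[q]$. This groups the faces outside $B$ into pairs $\alpha^-\subset\alpha^+$, and $P$ contains both members of a pair or neither.

For each of the two inclusions, attach the missing pairs in order of increasing size and, for equal size, decreasing $\kappa$. A facet of $\alpha^+$ other than $\alpha^-$ is of one of three kinds:

* it lies in $B$;
* it has the same $\kappa$, and is the larger member of a smaller pair;
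* it has larger $\kappa$, and belongs to a pair of no greater size.

In each case it is already present. So each step fills a horn. ∎

For a simplicial vector bundle $E\to X$ and $\sigma\in X_p$, let $E[\sigma]_q$ be the fibre of $E([p;q])$ over $e(\sigma)$. This is a simplicial vector space in $q$. Call $E$ *admissible* if all the restrictions $E[\sigma]\to E[v_i\sigma]$ are quasi-isomorphisms.

**Lemma 5.** *If $E\to X$ is a Kan fibration of simplicial sets, then $E$ is admissible. Tensor products, symmetric powers and exterior powers of admissible bundles are admissible. In particular, $\Lambda^rTX$ is admissible for a higher Lie groupoid $X$.*

*Proof.* A lifting problem for $E[\sigma]\to E[v_i\sigma]$ against $\partial\Delta^q\subset\Delta^q$ asks to extend a lift of $e(\sigma)$ from $P$ to $\Delta^{[p;q]}$. This is possible by Lemma 4, so the map is a trivial fibration.

The second assertion follows from Eilenberg–Zilber. Finally, $TX\to X$ is a Kan fibration because the horn maps of $X$ are submersions. ∎

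We also need a homotopy in the $p$-direction. For $0\le i\le p$, define monotone maps
$$h_i:[p+1;q]\to[p;q],\qquad h_i(j,k)=\begin{cases}(j,0)&j\le i,\\(j-1,k)&j>i.\end{cases}\tag{5}$$
With the cofaces $\delta_j$ acting on the first coordinate, substitution gives
$$h_0\delta_0=\mathrm{id},\qquad h_p\delta_{p+1}(j,k)=(j,0),\qquad h_i\delta_i=h_{i-1}\delta_i\quad(i\geq 1),$$
$$h_i\delta_j=\delta_jh_{i-1}\quad(j<i),\qquad h_i\delta_j=\delta_{j-1}h_i\quad(j>i+1).$$
Thus the induced maps $Y_{p,q}\to Y_{p+1,q}$ satisfy the face identities of a simplicial homotopy between $\mathrm{id}$ and $e\rho$. They send $e(\sigma)$ to $e(s_i\sigma)$.

## 4. Proof of Theorem A

### Sheaves on $X$

A *sheaf $F$ on $X$* consists of sheaves of vector spaces $F_p$ on $X_p$ and maps $d_i^{-1}F_{p-1}\to F_p$ satisfying the face identities. It is *cartesian* if these maps are isomorphisms. In that case every edge $g\in X_1$ gives a transport isomorphism $(F_0)_{v_1g}\to(F_0)_{v_0g}$. Transport is multiplicative on 2-simplices, so it is the identity on degenerate edges.

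We write $R\Gamma$ for global sections of the Godement resolution. This is exact in the sheaf and strictly functorial in the space. Set
$$R\Gamma(X;F)=\operatorname{Tot}_pR\Gamma(X_p;F_p).$$
Its cohomology is $H^*(X;F)$. The subcomplex $p\ge1$ is the kernel of restriction to $M$, and its cohomology is $H^*(X,M;F)$. The same definitions apply to nonnegatively graded complexes of sheaves.

### The complex $\mathcal K$

We prove the theorem for any admissible $E$, with $\tau:C(X;E)\to\widehat C(X;E)$ in place of ve. By Lemmas 2 and 5, Theorem A is the case $E=\Lambda^rTX$.

Let $\mathcal K_p^q$ be the sheaf on $X_p$ of infinite jets along $e(X_p)\subset Y_{p,q}$ of sections of $E([p;q])^*$. The alternating sum of the $q$-faces makes $\mathcal K$ a complex of sheaves on $X$. Through $\rho$, each $\mathcal K^q_p$ is a $C^\infty_{X_p}$-module, hence fine. So $H^*(X;\mathcal K)$ is computed by the double complex
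$$\mathbf K^{p,q}=\Gamma(X_p;\mathcal K_p^q),$$
and $H^*(X,M;\mathcal K)$ by its part with $p\ge1$. The two edges are
$$\mathbf K^{\bullet,0}=C(X;E),\qquad\mathbf K^{0,\bullet}=\widehat C(X;E).$$

### Step 1: the cohomology sheaves are cartesian

By two-out-of-three, it suffices to show that each $v_i^{-1}\mathcal K_0\to\mathcal K_p$ is a quasi-isomorphism. Since $v_i$ is a submersion, every point of $X_p$ has arbitrarily small neighbourhoods
$$(v_i,\beta):U\xrightarrow{\ \cong\ }V\times O$$
with $V$ and $O$ open balls. We show that $\mathcal K_0(V)\to\mathcal K_p(U)$ is a quasi-isomorphism. Passing to stalks then gives the claim.

Write $X|_V$ and $Y_{p,\bullet}|_U$ for the open simplicial submanifolds of simplices with all vertices in $V$ and $U$ respectively. Restriction to $\{i\}\times[q]$, together with $\beta$ applied to the $q+1$ vertices, defines a simplicial map
$$Y_{p,\bullet}|_U\longrightarrow X|_V\times\operatorname{Pair}(O).$$
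It is a diffeomorphism in degree $0$.

At $\sigma\in U$, its tangent map is $TX[\sigma]\to TX[v_i\sigma]\times(T_{\beta(\sigma)}O)^{\bullet+1}$. This is a quasi-isomorphism, because $TX$ is admissible and the last factor is acyclic. The map on coefficients, $E[\sigma]\to E[v_i\sigma]$, is a quasi-isomorphism by assumption. Lemmas 3 and 1(b) now show that both arrows in
$$\mathcal K_0(V)\longrightarrow\widehat C\big(X|_V\times\operatorname{Pair}(O);\mathrm{pr}_1^*E\big)\longrightarrow\mathcal K_p(U)$$
are quasi-isomorphisms.

### Step 2: the projection $\operatorname{Tot}\mathbf K\to\mathbf K^{\bullet,0}$ is a quasi-isomorphism

The maps (5) act on $E$ and send $e(X_p)$ into $e(X_{p+1})$, so they act on jets. The alternating sum of their pullbacks is a cochain homotopy on $\mathbf K^{\bullet,q}$ between $\mathrm{id}$ and $\rho^*e^*$. Since $\rho e=\mathrm{id}$, the map $e^*:\mathbf K^{\bullet,q}\to\mathbf K^{\bullet,0}$ is a homotopy equivalence.

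The maps $e$ commute with all simplicial operators in $q$. Hence the cosimplicial vector space $q\mapsto H^p(\mathbf K^{\bullet,q})$ is constant. Its cohomology is concentrated in $q=0$, which proves the claim.

### Step 3: the other projection is the van Est map

A lattice path from $(0,0)$ to $(p,q)$ is an injective monotone map $\gamma:[p+q]\to[p;q]$. It induces a map $X(\gamma):Y_{p,q}\to X_{p+q}$. Define $\nabla:C(X;E)\to\operatorname{Tot}\mathbf K$ by
$$(\nabla f)^{p,q}=\text{the jet along }e(X_p)\text{ of }\sum_\gamma\operatorname{sgn}(\gamma)\,X(\gamma)^*f,\qquad f\in C^{p+q}(X;E),$$
with the shuffle signs. The usual boundary formula for the shuffle triangulation of $\Delta^p\times\Delta^q$ involves only face maps, and it says that $\nabla$ is a cochain map.

When $p=0$ or $q=0$ there is exactly one path. So the projection of $\nabla$ to $\mathbf K^{\bullet,0}$ is the identity, and its projection to $\mathbf K^{0,\bullet}$ is $\tau$. By Step 2, $\nabla$ is a quasi-isomorphism, and it identifies $\tau$ with restriction to $M$. By the five lemma, it also gives $H^*(C_\flat)\cong H^*(X,M;\mathcal K)$.

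The sequences (2) are the hypercohomology spectral sequences of $\mathcal K$. ∎

## 5. Proof of Theorem B

Theorem A reduces the problem to topology. We first prove a simplicial version of the acyclicity criterion of [BL, 1.9.4].

**Lemma 6.** *Let $\pi:Z_\bullet\to N$ be a degreewise submersion from a simplicial manifold to a manifold. Suppose its simplicial fibres $Z_b$ are nonempty and homologically $n$-connected. For a sheaf $F$ on $N$, put*
$$R(F)=\operatorname{cone}\big(R\Gamma(N;F)\to R\Gamma(Z;\pi^{-1}F)\big).$$
*Then $H^jR(F)=0$ for $j\le n$, and $H^{n+1}R(F)$ embeds in $\prod_{b\in N}\operatorname{Hom}(\widetilde H_{n+1}(Z_b),F_b)$.*

*Proof.* First suppose $F(U)=\prod_{b\in U}V_b$ for some vector spaces $V_b$. On $Z_q$, consider the complex of flabby sheaves
$$U'\longmapsto\prod_{b\in N}R\Gamma\big(U'\cap\pi^{-1}(b);V_b\big).$$
Take a submersion chart $U'=U\times O$ with $O$ a ball. The cohomology of this complex over $U'$ is $F(U)=\Gamma(U';\pi^{-1}F)$, in degree $0$. Such charts form a basis, so the complex resolves $\pi^{-1}F$.

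Restriction to the fibres is therefore a quasi-isomorphism $R\Gamma(Z;\pi^{-1}F)\to\prod_bR\Gamma(Z_b;V_b)$. As $F$ is flabby, we obtain
$$H^jR(F)=\prod_b\operatorname{Hom}(\widetilde H_j(Z_b),V_b).$$

In general, embed $F$ in the sheaf $F'(U)=\prod_{b\in U}F_b$, with quotient $F''$. There are exact sequences
$$H^{j-1}R(F'')\to H^jR(F)\to H^jR(F').$$
Induction on $j$, for all sheaves at once, gives the vanishing. The case $j=n+1$ then gives the embedding. ∎

The next proof adapts Dress's construction of the Serre spectral sequence [Dr]. It uses the standard invariance of cohomology under hypercovers (see [De, §5.3] and [Ja]): a map $Z\to Z'$ of simplicial manifolds induces an isomorphism on real cohomology, and hence on real homology, if all the matching maps
$$Z_q\to\operatorname{Hom}(\partial\Delta^q,Z)\times_{\operatorname{Hom}(\partial\Delta^q,Z')}Z'_q$$
are surjective submersions.

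**Proposition 7.** *Suppose every $\Sigma_x$ is homologically $n$-connected, and let $F$ be a cartesian sheaf on $X$. Then $H^j(X,M;F)=0$ for $j\le n+1$, and $H^{n+2}(X,M;F)$ embeds in $\prod_x\operatorname{Hom}(\widetilde H_{n+1}(\Sigma_x),(F_0)_x)$.*

*Proof.* Adjoin a least element $\bot$ to $[p;q]$, and set
$$S_{p,q}=\{y\in X(\{\bot\}\sqcup[p;q]):\ y|_{[p;q]}\in e(X_p)\}.$$
The projection $\pi:S_{p,q}\to X_p$ is a base change of a face map, so it is a surjective submersion.

Let $w:S_{p,q}\to M$ be the vertex $\bot$. Transport along any edge from $\bot$ identifies $\pi^{-1}F_p$ with $w^{-1}F_0$. By multiplicativity this identification does not depend on the edge, so it is compatible with all faces.

*The total cohomology.* Extend the maps (5) by $\bot\mapsto\bot$. They act on $S$ and commute with $w$. The argument of Step 2 in §4 shows that
$$R\Gamma(S_{\bullet,\bullet};w^{-1}F_0)\to R\Gamma(S_{\bullet,0};w^{-1}F_0)$$
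is a quasi-isomorphism.

Now $S_{p,0}=X_{p+1}$ is the décalage of $X$. Repeating $\bot$ is an extra degeneracy for its augmentation $w$. Hence restriction along $s_0:M\to S_{0,0}$ is a quasi-isomorphism to $R\Gamma(M;F_0)$. Since $\pi s_0=\mathrm{id}$, this identifies $\pi^*$ with restriction from $X$ to $M$. Consequently
$$H^{j+1}(X,M;F)\cong H^j(\operatorname{Tot}_pR_p),\qquad R_p=\operatorname{cone}\big(R\Gamma(X_p;F_p)\to R\Gamma(S_{p,\bullet};\pi^{-1}F_p)\big).\tag{6}$$

*The fibres.* Let $S_\sigma$ be the fibre of $S_{p,\bullet}$ over $\sigma\in X_p$. Restriction to $\{\bot\}\sqcup(\{0\}\times[q])$ gives a map $S_\sigma\to\Sigma_{v_0\sigma}$. We claim it is a hypercover.

Take $i=0$ in Lemma 4, write $\Delta=\Delta^{[p;q]}$, and let $*$ denote the join. Each inclusion in
$$\Delta\ \subset\ \Delta\cup(\bot*B)\ \subset\ \Delta\cup(\bot*P)\ \subset\ \bot*\Delta$$
is an expansion. The first is a pushout of a face inclusion. The others are obtained by coning the horn fillings of Lemma 4.

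Consider maps from these complexes to $X$ that equal $e(\sigma)$ on $\Delta$. They form a tower of manifolds and surjective submersions, since each horn filling gives a base change of a horn map of $X$. The top map of this tower is the $q$-th matching map of $S_\sigma\to\Sigma_{v_0\sigma}$. This proves the claim, so $S_\sigma$ is homologically $n$-connected.

By Lemma 6, $H^j(R_p)=0$ for $j\le n$ and all $p$. Hence $H^j(\operatorname{Tot}_pR_p)$ vanishes for $j\le n$ and embeds in $H^{n+1}(R_0)$ for $j=n+1$. For $p=0$ the fibres are the $\Sigma_x$, so Lemma 6 and (6) finish the proof. ∎

*Proof of Theorem B.* (1) In the second spectral sequence of (2), Proposition 7 gives $E_2^{p,q}=0$ unless $p\ge n+2$ and $q\ge m$. Therefore
$$H^i(\Omega^r_\flat)=0\quad(i\le n+m+1),\qquad H^{n+m+2}(\Omega^r_\flat)\cong H^{n+2}(X,M;\mathcal H^m_r).$$
Combine this with the exact sequence (1) and the embedding in Proposition 7. The same proof works for any admissible coefficients.

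(2) The space $H_0(T_xX_\bullet)$ is the cokernel of the anchor at $x$, so it has dimension at most $c$. The homology of $\Lambda^rT_xX_\bullet$ is the graded exterior power $\Lambda^rH_*(T_xX_\bullet)$. A nonzero monomial in it has at most $c$ factors of degree $0$, so it has degree at least $r-c$. Apply Lemmas 1(a) and 2 over each open subset of $M$.

(3) The forms vanishing to infinite order along $M$ form a double complex. By the proof of (1) and by (2), each column $\Omega^s_\flat$ with $s\ge r$ is exact in simplicial degrees $\le n+m+1$. So $\operatorname{Tot}\Omega_\flat^{\ge r}$ is exact in total degrees $\le r+n+m+1$. The claim follows from Lemma 2 and the long exact sequence. ∎

## 6. Proof of Corollary C

When $M$ is a point, a cartesian sheaf is constant on each $X_p$. It defines a local system on $BX$ with the same cohomology. So the stated spectral sequence is the first one in (2).

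(1) Each $W^{q,r}(A)$ is finite-dimensional. Hence so is each $H^j(X_p;\mathcal H^q_r)$, then each $H^p(X;\mathcal H^q_r)$, and finally the abutment.

(2) Transport is a locally constant function on $\Sigma_0=X_1$. By multiplicativity, it takes equal values on the two faces of an element of $\Sigma_1$. If $\Sigma$ is connected, transport is therefore trivial. The second spectral sequence of (2) then has
$$E_2^{p,q}=\widetilde H^p(BX)\otimes H^q(W^{\bullet,r}(A)).$$
So the first nonzero cohomology of $\Omega^r_\flat$ lies in degree exactly $b+m$. By the exact sequence (1), the stated condition on ve is equivalent to $H^i(\Omega^r_\flat)=0$ for $i\le N+1$.

(3) Let $X$ be the product of the nerve of $\mathbb R$ and the simplicial abelian Lie group whose Moore complex is $U(1)$ in degree $n+1$. Then $|\Sigma|\simeq K(\mathbb Z,n+1)$ is $n$-connected, and $BX\simeq K(\mathbb Z,n+2)$, so $b=n+2$.

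Near the unit, $X$ is a simplicial vector space whose normalized complex has zero differential. Its formal cochains split by polynomial degree, and (3) gives $m=r$. By part (2), the largest possible $N$ is $n+r$. ∎

## 7. Proof of Theorem D

Let $K_\bullet\subset G_\bullet$ be the nerve of $L\rtimes K\rightrightarrows K$. The map $d_0:G_q/K_q\to G_{q-1}/K_{q-1}$ is a fibre bundle with fibre $H/L$. The spaces $G_0/K_0$ and $G_1/K_1$ are contractible by the Cartan–Iwasawa–Malcev theorem. Hence so is $H/L$, and so is every $G_q/K_q$.

### Step 1: reduction to the simplicial Lie algebra

Thomas [Th] shows that $\overline WG$ is a simplicial deformation retract of the diagonal of the degreewise nerve $N_pG_q$. His formulas use only group operations, faces and degeneracies, so they are smooth and preserve units. Thus
$$\Omega^r(X_\bullet)\simeq\operatorname{Tot}_{p,q}\Omega^r(N_pG_q).$$

For a Lie group $J$ with Lie algebra $\mathfrak j$, write $N_pJ=J\backslash J^{p+1}$ and trivialize tangent bundles by right translation. Then $\Omega^r(N_\bullet J)$ is the diagonal of the bicosimplicial space of smooth group cochains $C^a\big(J;\Lambda^r(\mathfrak j^{b+1}/\mathfrak j)^*\big)$. The normalization of $\mathfrak j^{\bullet+1}/\mathfrak j$ is $\mathfrak j$ in degree $1$. Eilenberg–Zilber therefore gives Bott's quasi-isomorphism [Bo],
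$$\Omega^r(N_\bullet J)\simeq C(J;S^r\mathfrak j^*)[-r],$$
naturally in $J$. Both reductions also hold for Taylor series at the units, compatibly with $\tau$.

Let $Q\subset J$ be compact with $J/Q$ contractible, and let $V=S^r\mathfrak j^*$. There is a commutative diagram, natural in the pair $(J,Q)$:
$$\begin{array}{ccccc}
C(J;V)&\to&\operatorname{Tot}C(J;\Omega(J/Q;V))&\leftarrow&C(\mathfrak j,Q;V)\\
\downarrow&&\downarrow&&\downarrow\\
\widehat C(J;V)&\to&\operatorname{Tot}\widehat C(J;\Omega(J;V))&\leftarrow&C(\mathfrak j;V).
\end{array}$$
Hats denote Taylor series at the unit in all variables. The left-pointing arrows include the invariant forms.

The top arrows are quasi-isomorphisms by the classical van Est theorem [vE, HM]. The bottom left arrow is a quasi-isomorphism by the formal Poincaré lemma. The bottom right arrow is one by the extra degeneracy for the action of $J$ on itself.

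Apply this to the pairs $(G_q,K_q)$ and totalize. By Lemma 2, ve is isomorphic in cohomology, after the shift by $r$, to the inclusion
$$\operatorname{Tot}_qC(\mathfrak g_q,K_q;S^r\mathfrak g_q^*)\ \subset\ \operatorname{Tot}_qC(\mathfrak g_q;S^r\mathfrak g_q^*).\tag{7}$$

The normalization of $\mathfrak g_\bullet$, with its shuffle bracket, is $\mathbf g$. As in [Qu], the dual shuffle map is a quasi-isomorphism from the right side of (7), normalized in $q$, to $C(\mathbf g;S^r)$.

It sends the left side to a subcomplex of $K$-invariant cochains that vanish when an exterior argument lies in $\mathbf k$. By Cartan's formula, such a subcomplex is annihilated by $\mathfrak l$, so it lies in $C_{\rm bas}$. It remains to prove that this map to $C_{\rm bas}$ is a quasi-isomorphism.

It is a map of first-quadrant double complexes, so we may fix the exterior degree $j$. Put
$$V_q=\Lambda^j(\mathfrak g_q/\mathfrak k_q)\otimes S^r\mathfrak g_q,\qquad\mathbf V=\Lambda^j(\mathbf g/\mathbf k)\otimes S^r\mathbf g.$$
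We must show that the first arrow in
$$(V_\bullet^*)^{K_\bullet}\longrightarrow(\mathbf V^*)^{K,\mathfrak l}\longrightarrow(\mathbf V^*)^K\tag{8}$$
is a quasi-isomorphism. We prove this for the composite and for the second arrow.

### Step 2: the composite in (8)

By Eilenberg–Zilber and compactness of $K$, the map $(V_\bullet^*)^K\to(\mathbf V^*)^K$ is a quasi-isomorphism. So it suffices to treat the inclusion $(V_\bullet^*)^{K_\bullet}\subset(V_\bullet^*)^K$.

The faces of $K_\bullet$ are surjective, so they preserve Haar measure. Averaging over $K_q$ and averaging over $K$ therefore define two idempotent chain maps on the unnormalized complex $V_\bullet$. The images of their transposes are the two complexes being compared. It is enough to show that the idempotents agree on homology.

Represent a homology class by $v\in V_q$ with all faces zero. For $k\in K_q$, consider the simplicial map
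$$\Delta^q\times\Delta^q\to V_\bullet,\qquad(\alpha,\beta)\mapsto(\alpha^*k)\cdot(\beta^*v).$$
It vanishes on $\Delta^q\times\partial\Delta^q$. Contracting the first factor to its initial vertex gives $[kv]=[k_0v]$, where $k_0\in K$ is the initial vertex of $k$. Integrating over $k$ proves the claim.

### Step 3: the second arrow in (8)

Let $U=(U_1\xrightarrow{\partial}U_0)$ be either $\mathbf g$ or $\mathbf g/\mathbf k$. The group $L$ acts on $U$ through $\partial:L\to K$.

For $\ell\in L$, define $c_\ell:\mathfrak g\to\mathfrak h$ by $\operatorname{Ad}_{(\ell,1)}(0,x)=(c_\ell x,x)$ in $\mathfrak h\rtimes\mathfrak g$. It sends $\mathfrak k$ into $\mathfrak l$, so it induces $c_\ell:U_0\to U_1$. Its derivative at $\ell=1$ is the action of $\mathfrak l$ on $U$. The crossed module identities give
$$\partial c_\ell=\ell-1,\qquad c_\ell\partial=\ell-1,\qquad c_{\ell\ell'}=c_\ell+\ell c_{\ell'}.$$

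Write $U=U^L\oplus U'$, where $U'$ is the kernel of averaging over $L$. Both summands are subcomplexes, and they are $K$-stable because $\partial L$ is normal in $K$. By the first two identities, $L$ acts trivially on the homology of $U$. Hence $\partial:U_1'\to U_0'$ is bijective.

Averaging the third identity over $\ell'$ gives $c_\ell=(1-\ell)\int c_{\ell'}\,d\ell'$. So $c_\ell$ takes values in $U_1'$. For $x\in U_0^L$ we have $\partial c_\ell x=0$, and therefore $c_\ell x=0$. Thus $\mathfrak l$ preserves $U'$ and annihilates $U^L$.

Define $s:U\to U$ to be $\partial^{-1}$ on $U_0'$ and zero on $U_0^L\oplus U_1$. It is $K$-equivariant. It anticommutes with the action of $\mathfrak l$, because both operators raise degree by one. The commutator $[\partial,s]$ is the projection onto $U'$.

Extend $s$ to $\mathbf V$ as a derivation. Then $[\partial,s]$ counts the primed factors. The transpose of $s$ preserves both $(\mathbf V^*)^{K,\mathfrak l}$ and $(\mathbf V^*)^K$, so in each of them the part with at least one primed factor is acyclic. Their parts with no primed factors coincide, since $\mathfrak l$ acts there by zero. This proves that the second arrow in (8) is a quasi-isomorphism, and completes the proof of Theorem D. ∎

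**Example.** Let $\partial:\mathbb R\to T^2$ be an irrational winding, with trivial action. Then $L=1$ and $K=T^2$. Theorem D shows that the smooth cohomology of $\overline WG$ is $\mathbb R$ in every even degree and zero in every odd degree, whereas $H^*(\mathbf g)$ is concentrated in degrees $0$ and $1$. The connectivity hypotheses of [AC] hold here only for $n=0$.
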